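\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{\bf A Short Proof of the Uniform Local Asymptotics for
L\'evy Processes with Subexponential Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a centered L\'evy process with L\'evy measure $\nu$ and fluctuation
scale $b$. Under a one-sided moment assumption and a local heavy-tail assumption,
Wu and Xu recently showed that, as $t\to\infty$,
\[
\PP\big(X_s\in(x-y,x-y+\delta]\big)\sim s\,\nu\big((x,x+\delta]\big)
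\]
uniformly in $0<s\le t$, $x\ge\theta t$, $|y|\le Kb(x)$ and
$\delta\in[\delta_0,\infty]$. We give a short, self-contained proof under the same
hypotheses. It uses no large-deviation theorem for random walks, and it treats
short and long times by the same estimates.

\bigskip
\noindent{\it MSC 2020 subject classifications:} 60G51, 60F10.

\smallskip
\noindent{\it Keywords and phrases:} Big-jump principle, L\'evy process, local large
deviation, subexponential density.
\end{abstract}

\section{Introduction}

A sum of many heavy-tailed terms that is unusually large typically owes its size to
a single term. For a centered random walk $S$, the local form of this
\textsl{big-jump principle} reads
\begin{equation}\label{eq:rw}
\PP(S_n\in x+\Delta_\delta)\sim n\,\PP(S_1\in x+\Delta_\delta),
\qquad \Delta_\delta:=(0,\delta].
\end{equation}
Asmussen et al.\ \cite{AFK} studied this relation for fixed $n$ and $x\to\infty$.
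Denisov et al.\ \cite{DDS} let $n$ grow with $x$. Their Corollary~2.1 gives
\eqref{eq:rw} uniformly in $x\ge\theta n$ when the steps have a finite absolute
moment of some order in $(1,2]$ and a sufficiently regular local tail.

For L\'evy processes, the comparison of the tail at a fixed time with the tail of
the L\'evy measure goes back to Embrechts et al.\ \cite{EGV}. Wu and Xu \cite{WX}
obtained a local version that is uniform in the time, the level, a shift of the
level and the length of the interval, and that needs a moment of order greater than
one only on the positive side. Its regularly varying case has since been applied to
excursions of reflected L\'evy processes \cite{CWX,WX2}.

The proof in \cite{WX}, which is the only one we know of, separates the jumps at
height $1$. For the large jumps it invokes the random-walk results of
\cite{AFK,DDS} and sums them over four ranges of the number of jumps. It then adds
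the small jumps, by separate arguments for bounded and for large times. The aim of
this paper is to prove the same theorem directly. From the literature we need only
the L\'evy--It\^o decomposition and the L\'evy--Khintchine formula, including its
form for exponential moments \cite[Theorems~8.1, 19.2 and~25.17]{Sato}.

\subsection{Main results}

Let $X=\{X_t:t\ge0\}$ be a real L\'evy process with $\EE[X_1]=0$, Gaussian
coefficient $\sigma\ge0$ and L\'evy measure $\nu$, so that
$\int_\RR(|y|\wedge y^2)\,\nu(dy)<\infty$. The hypotheses involve three classes of
non-negative, eventually positive functions $g$.
\begin{itemize}
\item $g\in\mathcal{AD}$ (\textsl{almost decreasing}) if there are $C,x_0$ with
$g(y)\le Cg(x)$ whenever $y\ge x\ge x_0$.
\item $g\in\mathcal Sd$ (\textsl{subexponential}) if $g$ is integrable on
$(0,\infty)$ and, as $x\to\infty$, we have $g(x+y)\sim g(x)$ for each $y\in\RR$ and
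$\int_0^xg(y)g(x-y)\,dy\sim2g(x)\int_0^\infty g(y)\,dy$.
\item $g\in\mathcal{OR}$ (\textsl{O-regularly varying}) if, for each $\lambda\ge1$,
the ratio $g(\lambda x)/g(x)$ stays bounded away from $0$ and $\infty$ as
$x\to\infty$.
\end{itemize}
The following is Condition~1.1 of \cite{WX}.

\begin{condition}\label{cond}
There are $\alpha\in(1,2]$ and a positive, eventually non-decreasing function
$b\in\mathcal{OR}$ with these properties.
\begin{enumerate}
\item[(1)] $\int_1^\infty y^\alpha\,\nu(dy)<\infty$.
\item[(2)] As $t\to\infty$, $t^{1/\alpha}=O(b(t))$ and $b(t)=o(t)$. Moreover,
\begin{equation}\label{eq:tight}
\lim_{R\to\infty}\limsup_{t\to\infty}\PP\big(|X_t|\ge Rb(t)\big)=0.
\end{equation}
\item[(3)] For each $\delta\in(0,\infty)$, the function $\nu(x+\Delta_\delta)$ lies in
$\mathcal{AD}$, the function $x^\alpha\nu(x+\Delta_\delta)$ lies in
$\mathcal Sd\cup\mathcal{OR}$, and
\begin{equation}\label{eq:ins}
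\lim_{x\to\infty}\sup_{|y|\le b(x)}
\Big|\frac{\nu(x-y+\Delta_\delta)}{\nu(x+\Delta_\delta)}-1\Big|=0.
\end{equation}
\end{enumerate}
\end{condition}

\begin{theorem}[Wu and Xu {\cite[Theorem~1.3]{WX}}]\label{thm}
Assume Condition~\ref{cond}, and let $\theta,\delta_0>0$ and $K\ge0$. Then
\begin{equation}\label{eq:main}
\lim_{t\to\infty}\ \sup_{x\ge\theta t}\ \sup_{|y|\le Kb(x)}\
\sup_{\delta\in[\delta_0,\infty]}\ \sup_{0<s\le t}
\Big|\frac{\PP(X_s\in x-y+\Delta_\delta)}{s\,\nu(x+\Delta_\delta)}-1\Big|=0.
\end{equation}
\end{theorem}

The case $s=1$, $y=0$ shows that $\nu(x+\Delta_\delta)$ in \eqref{eq:main} may be
replaced by $\PP(X_1\in x+\Delta_\delta)$.

Two choices make the proof short. First, we separate the jumps at a height of order
$x^{1/\alpha}$, which depends on the level and not on the time. The Poisson series
for the large jumps is then equivalent to its one-jump term, simultaneously on all
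intervals of a given length. Second, we measure the effect of the remaining jumps
with the weight
\[
w(z):=e^z-z\ge1,\qquad z\in\RR.
\]
Its exponential growth on the right and linear growth on the left absorb the error
made in shifting the level (Proposition~\ref{prop:shift}). On the other hand,
$\EE[w(V)]=\EE[e^V]$ for centered $V$, so the L\'evy--Khintchine formula gives the
mean of the weight. This replaces the division of the small-jump part into ranges.

Several ingredients come from earlier work, although all are proved below. The
truncation at a growing height and the geometric bound for several large jumps are
the method of Denisov et al.\ \cite[Section~2.2]{DDS}, who acknowledge a debt to
Rozovskii. Propositions~\ref{prop:lower} and~\ref{prop:two} are versions of facts
used in their proof of Corollary~2.1; for the latter see
\cite[Lemmas~6.1 and~6.2]{DDS}. The chaining in Proposition~\ref{prop:shift} and the
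partition into short intervals also occur in \cite{WX}. The main bound of
Proposition~\ref{prop:Q} is essentially \cite[Proposition~3.4]{WX}. We obtain it
more quickly by using the imaginary part of the characteristic exponent together
with its real part.

\medskip
\noindent{\it\textbf{Organization of this paper.}}
Section~\ref{sec:aux} contains three estimates for $\nu$. In Section~\ref{sec:proofs}
we state one lemma for the small jumps and one for the large jumps, deduce
Theorem~\ref{thm}, and then prove the two lemmas.

\medskip
\noindent\textbf{Notation.}
We write $\nu_h$ for the restriction of $\nu$ to $(h,\infty)$, $\nu_h^{*k}$ for its
convolution powers, $\overline\nu(h):=\nu((h,\infty))$ and $z^+:=z\vee0$. The letter
$C$ denotes a finite constant that may change from line to line.

\section{Some auxiliary results}\label{sec:aux}

Until Step~2 of the proof of Theorem~\ref{thm}, the length $\delta\in(0,\infty)$ is
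fixed, constants may depend on it, and
\[
\Delta:=\Delta_\delta,\qquad f(x):=\nu(x+\Delta).
\]

\begin{proposition}\label{prop:shift}
There is a function $\eta(x)\to0$ such that, for all large $x$,
\begin{equation}\label{eq:shift}
\Big|\frac{f(x-y)}{f(x)}-1\Big|\le\eta(x)\,w\Big(\frac y{b(x)}\Big),
\qquad -\infty<y\le x/2.
\end{equation}
In particular, for each $K\ge0$, $f(x-y)\sim f(x)$ uniformly in $|y|\le Kb(x)$.
\end{proposition}

\begin{proof}
Put $r:=f(x-y)/f(x)$ and $z:=y/b(x)$. By \eqref{eq:ins} and the monotonicity of $b$,
the function $\log f$ changes by $o(1)$, uniformly, over steps of length at most
$b(x/2)$ inside $[x/2,\infty)$. Since $b(x)\le Cb(x/2)$, at most $1+C|z|$ such steps
lead from $x$ to $x-y$. Hence
\[
|\log r|\le\varepsilon_x(1+|z|),
\]
where $\varepsilon_x\to0$ does not depend on $y$. For large $x$ we therefore have
$r\le Ce^{z^+/2}$: for $z\ge0$ by this bound, and for $z<0$ because
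$f\in\mathcal{AD}$. Consequently,
\[
|r-1|\le(r\vee1)\,|\log r|\le C\varepsilon_x(1+|z|)\,e^{z^+/2}
\le C\varepsilon_x\,w(z).
\]
The last assertion follows because $b(x)=o(x)$ and $w$ is bounded on $[-K,K]$.
\end{proof}

\begin{proposition}\label{prop:lower}
As $x\to\infty$, $\log f(x)=o(x^{1-1/\alpha})$.
\end{proposition}

\begin{proof}
Let $p:=\alpha/(\alpha-1)$ and $x=u^p$. Uniformly in $v\in[0,1]$, we have
$(u+v)^p-u^p=O(u^{p-1})=O(x^{1/\alpha})=O(b(x))$, and so
$\log f((u+v)^p)-\log f(u^p)\to0$ by Proposition~\ref{prop:shift}. Summing these
increments gives $\log f(u^p)=o(u)$.
\end{proof}

\begin{proposition}\label{prop:two}
There is a function $\rho(h)=o(h^{-\alpha})$ such that, for all large $h$,
\begin{equation}\label{eq:two}
\nu_h^{*2}(z+\Delta)\le\rho(h)\,\nu_h(z+\Delta),\qquad z\in\RR.
\end{equation}
\end{proposition}

\begin{proof}
Let $g(y):=y^\alpha f(y)$. By Fubini's theorem,
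$\int_1^\infty g(y)\,dy\le\delta\int_1^\infty u^\alpha\nu(du)<\infty$. There is a
constant $C$ such that, for every $A\ge1$,
\[
\limsup_{z\to\infty}\int_A^{z/2}g(y)\frac{g(z-y)}{g(z)}\,dy\le C\int_A^\infty g(y)\,dy.
\]
Indeed, if $g\in\mathcal Sd$, the integral over $(0,z/2)$ tends to $\int_0^\infty g$
by symmetry, while the integral over $(0,A)$ has lower limit at least $\int_0^Ag$ by
Fatou's lemma. If $g\in\mathcal{OR}$, then $f(z-y)\le Cf(z/2)\le Cf(z)$ for large $z$
and $0\le y\le z/2$, using $f\in\mathcal{AD}$; thus $g(z-y)\le Cg(z)$. As $A$ is
arbitrary,
\[
\gamma(L):=\sup_{z\ge2L}\int_L^{z/2}g(y)\frac{g(z-y)}{g(z)}\,dy\to0
\qquad\text{as }L\to\infty.
\]

The left side of \eqref{eq:two} vanishes if $z\le2h-\delta$. So let $z>2h-\delta$,
and put $L:=h-\delta$ and $z':=z-\delta/2\ge2L$. Suppose that $u,v>h$ and
$u+v\in z+\Delta$. The set of $y$ with $u\in y+\Delta$ and $v\in z'-y+\Delta$ is
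\[
[u-\delta,u)\cap(z'-v,z'-v+\delta].
\]
It lies in $(L,z'-L)$. Its length is at least $\delta/2$, since the two left
endpoints differ by $|u+v-z-\delta/2|\le\delta/2$. Integrating this length against
$\nu(du)\nu(dv)$ gives
\[
\frac\delta2\,\nu_h^{*2}(z+\Delta)\le\int_L^{z'-L}f(y)f(z'-y)\,dy
\le\frac{2}{L^{\alpha}(z'/2)^{\alpha}}\int_L^{z'/2}g(y)g(z'-y)\,dy
\le\frac{2^{1+\alpha}\gamma(L)}{L^\alpha}\,f(z').
\]
For large $h$, \eqref{eq:ins} gives $f(z')\le2f(z)=2\nu_h(z+\Delta)$, which proves
\eqref{eq:two}.
\end{proof}

\section{Proofs}\label{sec:proofs}

Fix $c>0$. Except in Step~2 below, asymptotic relations involving $s$ hold
\emph{as $x\to\infty$, uniformly in $0<s\le cx$}. Set
\[
h:=ax^{1/\alpha},
\]
where the constant $a>0$ is so small that $h\le b(x)$ for large $x$. Let $Z_s$ be the
sum of the jumps of $X$ in $(0,s]$ that exceed $h$, and let $Y_s:=X_s-Z_s$. By the
L\'evy--It\^o decomposition, $Y_s$ and $Z_s$ are independent. Since
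$sh^{-\alpha}=O(1)$ and $\int_h^\infty y^\alpha\nu(dy)\to0$, we have
\begin{equation}\label{eq:small}
s\,\overline\nu(h)=o(1),\qquad s\,\rho(h)=o(1),\qquad
m:=\EE[Z_s]=s\int y\,\nu_h(dy)=o(h).
\end{equation}

\begin{lemma}\label{lem:Y}
We have $\EE\big[w(Y_s/b(x))\big]=O(1)$ and $\PP(Y_s>x/2)=o\big(sf(x)/x\big)$.
\end{lemma}

\begin{lemma}\label{lem:Z}
Uniformly in $z\in\RR$, we have
$\PP(Z_s\in z+\Delta,\ Z_s>0)=(1+o(1))\,s\,\nu_h(z+\Delta)$.
\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm}}]
\textbf{Step 1.} We show that, for every fixed $\delta\in(0,\infty)$ and $c>0$,
\begin{equation}\label{eq:fixed}
\PP(X_s\in x+\Delta)=(1+o(1))\,sf(x).
\end{equation}
The event $\{Z_s=0\}$ contributes at most $\PP(Y_s>x)$, which is $o(sf(x))$ by
Lemma~\ref{lem:Y}. Conditioning on $Y_s$ and applying Lemma~\ref{lem:Z}, we get
\[
\PP(X_s\in x+\Delta,\ Z_s>0)=(1+o(1))\,s\,\EE\big[\nu_h(x-Y_s+\Delta)\big].
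\]
Let $x$ be large. If $Y_s\le x/2$, then $x-Y_s>h$, so
$\nu_h(x-Y_s+\Delta)=f(x-Y_s)$ and \eqref{eq:shift} applies. If $Y_s>x/2$, we use
only that $\nu_h(x-Y_s+\Delta)$ and $f(x)$ both lie in $[0,1]$. Thus
\[
\Big|\frac{\EE[\nu_h(x-Y_s+\Delta)]}{f(x)}-1\Big|
\le\eta(x)\,\EE\Big[w\Big(\frac{Y_s}{b(x)}\Big)\Big]+\frac{\PP(Y_s>x/2)}{f(x)}.
\]
The right side tends to $0$ by Lemma~\ref{lem:Y}, and \eqref{eq:fixed} follows.

\medskip\noindent
\textbf{Step 2.} Fix an integer $n\ge1$, and put $\varepsilon:=\delta_0/n$ and
$x_j:=x+j\varepsilon$ for $j\ge0$. Let $s,x,y$ range as in \eqref{eq:main}. For large
$t$ we have $|y|\le Kb(x_j)$ and $x_j-y\ge x/2\ge\theta t/2$. We apply
\eqref{eq:fixed} with length $\varepsilon$ and $c=2/\theta$, and then
Proposition~\ref{prop:shift}. As $t\to\infty$, uniformly in $s,x,y$ and $j$,
\[
\PP(X_s\in x_j-y+\Delta_\varepsilon)\sim s\,\nu(x_j-y+\Delta_\varepsilon)
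\sim s\,\nu(x_j+\Delta_\varepsilon).
\]
Summing over $0\le j<k$, we obtain
\begin{equation}\label{eq:grid}
\PP(X_s\in x-y+\Delta_{k\varepsilon})\sim s\,\nu(x+\Delta_{k\varepsilon}),
\end{equation}
uniformly also in $k\in\{1,2,\dots\}\cup\{\infty\}$. This covers $\delta=\infty$.

Each finite $\delta\ge\delta_0$ lies in $[k\varepsilon,(k+1)\varepsilon)$ for some
$k\ge n$. Once $x$ is large, \eqref{eq:ins} gives
$\nu(x_k+\Delta_\varepsilon)\le2\nu(x_j+\Delta_\varepsilon)$ for the $n$ indices
$k-n\le j<k$, whatever the value of $k$. Therefore
\[
\nu(x+\Delta_{(k+1)\varepsilon})\le(1+2/n)\,\nu(x+\Delta_{k\varepsilon}).
\]
The numerator and the denominator in \eqref{eq:main} are non-decreasing in $\delta$.
Hence \eqref{eq:grid}, for $k$ and $k+1$, shows that the supremum in \eqref{eq:main}
has upper limit at most $2/n$. Letting $n\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:Y}}

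Put $q(z):=|z|\wedge z^2$ and
\[
Q(\lambda):=\sigma^2\lambda^2+\int_\RR q(\lambda y)\,\nu(dy),\qquad\lambda>0.
\]

\begin{proposition}\label{prop:Q}
We have $Q(\lambda)=o(\lambda)$ as $\lambda\downarrow0$, and $Q(1/b(x))=O(1/x)$ as
$x\to\infty$.
\end{proposition}

\begin{proof}
The first claim follows by dominated convergence. For the second, write
$\EE[e^{i\lambda X_t}]=e^{-t\Psi(\lambda)}$. By the L\'evy--Khintchine formula,
\[
\operatorname{Re}\Psi(\lambda)-\operatorname{Im}\Psi(\lambda)
=\frac{\sigma^2\lambda^2}2+\int_\RR\varphi(\lambda y)\,\nu(dy),
\qquad\varphi(z):=1-\cos z+\sin z-z.
\]
The continuous function $\varphi$ is positive on $(-\infty,0)$, with
$\varphi(z)\sim z^2/2$ at $0$ and $\varphi(z)\sim-z$ at $\pm\infty$. So
$q\le C\varphi$ on $(-\infty,0]$ and $|\varphi|\le Cq$ on $\RR$. For $0<\lambda\le1$
it follows that
\begin{equation}\label{eq:QPsi}
Q(\lambda)\le C|\Psi(\lambda)|+C\int_0^\infty q(\lambda y)\,\nu(dy)
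\le C|\Psi(\lambda)|+C\lambda^\alpha.
\end{equation}
In the last step we used $q(\lambda y)\le\lambda^2y^2$ for $0<y\le1$, and
$q(\lambda y)\le\lambda^\alpha y^\alpha$ for $y>1$.

By \eqref{eq:tight}, there is $R\ge1$ with $\PP(|X_x|\ge Rb(x))\le1/8$ for large $x$.
For $0\le\lambda\le\lambda_x:=1/(4Rb(x))$ we then have
\[
\big|e^{-x\Psi(\lambda)}-1\big|\le\EE\big[|\lambda X_x|\wedge2\big]\le\tfrac12.
\]
Since $\Psi$ is continuous and $\Psi(0)=0$, on this interval $-x\Psi$ is the principal
logarithm of $e^{-x\Psi}$. Hence $x|\Psi(\lambda_x)|\le\log2$. Also
$\lambda_x^\alpha=O(1/x)$, so \eqref{eq:QPsi} yields
$Q(1/b(x))\le(4R)^2Q(\lambda_x)=O(1/x)$.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:Y}}]
The variable $M_s:=Y_s+m\ge Y_s$ is centered and infinitely divisible, with Gaussian
variance $s\sigma^2$ and L\'evy measure $s(\nu-\nu_h)$. Since $e^z-1-z\le q(z)$ for
$z\le1$, we have, for $0<\lambda\le1/h$,
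\begin{equation}\label{eq:mgf}
\EE[w(\lambda M_s)]=\EE[e^{\lambda M_s}]
=\exp\Big\{\frac{s\sigma^2\lambda^2}2
+s\int_{(-\infty,h]}(e^{\lambda y}-1-\lambda y)\,\nu(dy)\Big\}\le e^{sQ(\lambda)}.
\end{equation}

First take $\lambda=1/b(x)$. By Proposition~\ref{prop:Q} and \eqref{eq:small},
\[
\EE[w(\lambda Y_s)]=\EE[e^{\lambda Y_s}]+\lambda m\le e^{sQ(1/b(x))}+m/h=O(1).
\]

Next take $\lambda=1/h$. The function $w-1$ is non-negative on $\RR$ and increasing
on $[0,\infty)$. Markov's inequality, \eqref{eq:mgf} and the bound $e^u-1\le ue^u$
give, for large $x$,
\[
\PP(Y_s>x/2)\le\frac{\EE[w(M_s/h)]-1}{w(x/(2h))-1}
\le\frac{sQ(1/h)\,e^{sQ(1/h)}}{w(x/(2h))-1}\le s\,e^{-x/(3h)}.
\]
The last inequality holds because $Q(1/h)\to0$, $sQ(1/h)=o(x/h)$ and
$x/h=x^{1-1/\alpha}/a\to\infty$. Finally, $\log(x/f(x))=o(x/h)$ by
Proposition~\ref{prop:lower}, so $e^{-x/(3h)}=o(f(x)/x)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:Z}}

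Because \eqref{eq:two} holds for every real $z$, we may convolve it with $\nu_h$. By
induction, $\nu_h^{*k}(z+\Delta)\le\rho(h)^{k-1}\nu_h(z+\Delta)$ for all $k\ge1$ and
$z\in\RR$. Inserting this into the compound Poisson series
\[
\PP(Z_s\in z+\Delta,\ Z_s>0)
=e^{-s\overline\nu(h)}\sum_{k\ge1}\frac{s^k}{k!}\,\nu_h^{*k}(z+\Delta),
\]
and keeping only the first term for a lower bound, we find
\[
e^{-s\overline\nu(h)}\,s\,\nu_h(z+\Delta)\le\PP(Z_s\in z+\Delta,\ Z_s>0)
\le e^{s\rho(h)}\,s\,\nu_h(z+\Delta).
\]
Both exponential factors tend to $1$ by \eqref{eq:small}. \qed

\end{document}
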